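\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\Rm{{\mathrm{Rm}}}
\def\tr{\operatorname{tr}}
\def\one{{\mathbf 1}}

\title[Shrinking Ricci solitons with pinched Weyl curvature]{An elementary classification of shrinking Ricci solitons\\ with pinched Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Catino's theorem that a complete gradient shrinking Ricci soliton with pinched Weyl curvature is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$. The proof works under a weaker pinching and uses no earlier classification of solitons.
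\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of a pinching theorem for shrinking Ricci solitons. A connected complete Riemannian manifold $(M^n,g)$ is a \emph{gradient shrinking Ricci soliton} when
$$
\Ric+\nabla^2 f\,=\,\lambda g
$$
for a smooth function $f$ and a constant $\lambda>0$. We rescale so that $\lambda=\frac12$.

\medskip

For $n=3$, and for locally conformally flat metrics when $n\ge4$, the only such solitons are the finite quotients of $\RR^n$, $\RR\times\SS^{n-1}$ and $\SS^n$ (see Ni--Wallach~\cite{nw}, Cao--Chen--Zhu~\cite{ccz}, Petersen--Wylie~\cite{pw} and Z.-H.~Zhang~\cite{zhang}). Catino~\cite{cat1} reached the same conclusion assuming $\Ric\ge0$ and
\begin{equation}\label{catino}
|W|\,R\,\le\,\sqrt{\frac{2(n-1)}{n-2}}\,\Big(|E|-\frac{R}{\sqrt{n(n-1)}}\Big)^2,
\end{equation}
where $W$ is the Weyl tensor, $R$ the scalar curvature and $E=\Ric-\frac Rn g$. His proof combines two sharp algebraic inequalities from Huisken~\cite{hui}, a weighted Liouville theorem and the growth estimates of Cao--Zhou~\cite{cz}. It ends by invoking Tachibana's theorem~\cite{tac} and the locally conformally flat classification. Wu--Wu--Wylie~\cite{www} removed the assumption on $\Ric$ by a modification of the same argument.

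\medskip

We use none of these results. All the algebra comes from the Cauchy--Schwarz inequality for one matrix, the matrix of sectional curvatures in a Ricci eigenbasis. An integration by parts forces equality, and the equality case displays the curvature of the cylinder. Apart from textbook Riemannian geometry, we quote only the basic soliton identities and the Bochner formula for the Weyl tensor of an Einstein metric.

\medskip

We work in orthonormal frames, with the sign convention that $R_{ijij}$ (not summed) is a sectional curvature. Otherwise repeated tensor indices are summed. For a symmetric two--tensor $h$ we put $\Rm(h,h)=R_{ijkl}h_{ik}h_{jl}$. The squared norm of a tensor or matrix is the sum of the squares of all its components, so that
\begin{equation}\label{norm}
|\Rm|^2\,=\,|W|^2+\frac{4}{n-2}|E|^2+\frac{2R^2}{n(n-1)}\,.
\end{equation}

\begin{teo}\label{main}
Let $(M^n,g)$, $n\ge3$, be a complete gradient shrinking Ricci soliton with $\Ric\ge0$ and
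\begin{equation}\label{pinch}
|W|\,R\,\le\,\sqrt{\frac{2(n-1)}{n-2}}\;\Big|\,|E|^2-\frac{R^2}{n(n-1)}\Big|\,.
\end{equation}
Then $(M^n,g)$ is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$.
\end{teo}

\begin{rem}
Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, condition~\eqref{catino} implies~\eqref{pinch}. Thus Theorem~\ref{main} contains Catino's theorem.
\end{rem}

\begin{rem}
We use $\Ric\ge0$ only to know that $R\ge0$ and $\int_M|\Ric|^2e^{-f}<\infty$. Both hold on every complete gradient shrinking soliton, by B.-L.~Chen~\cite{chen} and Munteanu--Sesum~\cite{ms} respectively. So, as in~\cite{www}, this hypothesis can be dropped.
\end{rem}

\begin{rem}
Dividing the Ricci tensor by $R$ is an idea of Hamilton~\cite{ham1}, applied to solitons in~\cite{nw,pw,cat1}. When $W=0$, Ni--Wallach already integrate by parts to make this quotient parallel and then split the metric. The estimate behind Proposition~\ref{alg}(i) is a form of an inequality of Bour~\cite{bour} ($n=4$) and Catino~\cite[Proposition 2.1]{cat2}, proved there by decomposing the Kulkarni--Nomizu square of $E$. What appears to be new is its proof by a single matrix, the use of the equality case in place of the conformally flat classification, and the resulting condition~\eqref{pinch}.
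\end{rem}

\section{Proof of Theorem~\ref{main}}

Write $\Delta_f=\Delta-\nabla_{\nabla f}$. We start from the standard consequences of the Bianchi identities, valid in every dimension (see~\cite{enm,pw}).

\begin{lemma}
After adding a constant to $f$, a gradient shrinking Ricci soliton satisfies
\begin{align}
\nabla R&=2\,\Ric(\nabla f), & R+|\nabla f|^2&=f,\label{first}\\
\Delta_fR&=R-2|\Ric|^2, & \Delta_fR_{ik}&=R_{ik}-2R_{ijkl}R_{jl}.\label{second}
\end{align}
\end{lemma}

We also need
\begin{equation}\label{finite}
\int_M\big(1+|\Ric|^2\big)\,e^{-f}\,<\,\infty ,
\end{equation}
which follows from the comparison argument of Morgan~\cite{mor} and Wei--Wylie~\cite{ww}. Let $r$ be the distance from a fixed point. Up to the cut locus, the volume density $J$ in polar coordinates satisfies the Riccati inequality $(\log J)''\le-\Ric(\partial_r,\partial_r)$, that is, $(\log J-f)''\le-\frac12$. Integrating twice from a small sphere gives $Je^{-f}\le e^{C(1+r)-r^2/4}$. Moreover $|\nabla f|^2\le f$ by~\eqref{first}, so $|\Ric|\le R\le f\le C(1+r^2)$. This proves~\eqref{finite}.

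Applied to the universal cover, \eqref{finite} shows that the covering has finitely many sheets. We may therefore assume that $M$ is simply connected.

Since $R\ge0$ and $\Delta_fR\le R$, the strong maximum principle gives $R>0$ or $R\equiv0$. In the second case $\Ric=0$ by~\eqref{second}, so $\nabla^2f=\frac12g$. Then $f$ has a minimum point, the distance $r$ from it satisfies $f=r^2/4$, and $\nabla^2r^2=2g$ says that $M=\RR^n$. From now on $R>0$, and we set
$$
\kappa=\frac{R}{n(n-1)},\qquad t=\frac{|E|^2}{R}\,.
$$
The pinching~\eqref{pinch} then reads
\begin{equation}\label{pinch2}
\frac{n-2}{2(n-1)}\,|W|^2\,\le\,(t-\kappa)^2 .
\end{equation}

\begin{prop}\label{alg}
At a point where $R>0$ and~\eqref{pinch2} holds:
\begin{itemize}
\item[(i)] $\Rm(h,h)\le t\,|h|^2$ for every trace--free symmetric $h$ commuting with $\Ric$;
\item[(ii)] if $E\ne0$ and equality holds for $h=E$, then every two--plane contained in an eigenspace of $\Ric$ has sectional curvature $\alpha=\dfrac{|\Ric|^2}{(n-2)R}$.
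\end{itemize}
\end{prop}

\begin{proof}
We may assume $|h|=1$. Take an orthonormal basis in which both $\Ric$ and $h$ are diagonal. The diagonal of $h$ is a unit vector $v\in\RR^n$ orthogonal to $\one=(1,\dots,1)$. Let $K$ be the symmetric matrix $K_{ij}=R_{ijij}$. Then $\tr K=0$, the entries of $K\one$ are the Ricci eigenvalues, and
$$
\Rm(h,h)=\langle Kv,v\rangle,\qquad |K|^2\le\tfrac12|\Rm|^2,
$$
the last because $R_{ijij}$ and $R_{ijji}$ both contribute to $|\Rm|^2$.

Let $P=I-\frac1n\one\one^{T}$ be the projection onto $\one^\perp$. We have
$$
\tr(PKP)=-\frac Rn=-(n-1)\kappa,\qquad |PKP|^2=|K|^2-\frac2n|\Ric|^2+\frac{R^2}{n^2}\,.
$$
Hence $B=PKP+\kappa P$ is trace--free and, by~\eqref{norm},
$$
|B|^2=|PKP|^2-(n-1)\kappa^2=|K|^2-\frac2n|E|^2-\frac{R^2}{n(n-1)}\,\le\,\frac12|W|^2+\frac{4|E|^2}{n(n-2)}\,.
$$
As $|E|^2=n(n-1)t\kappa$, the pinching~\eqref{pinch2} gives
$$
\frac{n-2}{n-1}\,|B|^2\,\le\,(t-\kappa)^2+4t\kappa\,=\,(t+\kappa)^2 .
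$$
The matrix $V=vv^T-\frac1{n-1}P$ has $|V|^2=\frac{n-2}{n-1}$, so
$$
\langle Kv,v\rangle+\kappa\,=\,\langle B,V\rangle\,\le\,|B|\,|V|\,\le\,t+\kappa .
$$
This is (i).

For (ii) take $h=E/|E|$, so that any orthonormal Ricci eigenbasis may be used. Equality forces $B=\frac{n-1}{n-2}(t+\kappa)V$. Suppose that the $i$-th and $j$-th Ricci eigenvalues coincide, $i\ne j$, and let $u=(e_i-e_j)/\sqrt2\in\RR^n$. Then $u$ is orthogonal to $\one$ and to $v$, whence
$$
K_{ij}=-\langle Ku,u\rangle=\kappa-\langle Bu,u\rangle=\kappa+\frac{t+\kappa}{n-2}=\alpha .\qedhere
$$
\end{proof}

\begin{prop}\label{par}
The tensor $T=E/R$ is parallel, and $\Rm(E,E)=t\,|E|^2$ on $M$.
\end{prop}

\begin{proof}
Put $D=t|E|^2-\Rm(E,E)$, which is nonnegative by Proposition~\ref{alg}(i). From~\eqref{second} and $\Ric=E+\frac Rng$ we get
$$
\langle E,\Delta_fE\rangle=\Big(1-\frac{2R}n\Big)|E|^2-2\,\Rm(E,E),\qquad \frac{\Delta_fR}{R}=1-\frac{2R}n-2t .
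$$
Since $R^2\nabla T=R\,\nabla E-\nabla R\otimes E$, the vector field $X=\frac12R^2\nabla|T|^2$ satisfies
$$
e^{f}\operatorname{div}(e^{-f}X)=R^2|\nabla T|^2+\langle E,\Delta_fE\rangle-|E|^2\,\frac{\Delta_fR}{R}=R^2|\nabla T|^2+2D .
$$
Let $\eta$ be a Lipschitz cutoff equal to $1$ on a ball of radius $\rho$, with compact support and $|\nabla\eta|\le1/\rho$. Multiply by $\eta^2e^{-f}$ and integrate by parts. As $|X|\le R|E||\nabla T|$, we have $2|\eta||\nabla\eta||X|\le\frac12\eta^2R^2|\nabla T|^2+2|\nabla\eta|^2|E|^2$, and so
$$
\int_M\eta^2\Big(\frac12R^2|\nabla T|^2+2D\Big)e^{-f}\,\le\,\frac{2}{\rho^2}\int_M|E|^2e^{-f}.
$$
By~\eqref{finite} the right side tends to zero as $\rho\to\infty$. Thus $\nabla T=0$ and $D=0$.
\end{proof}

Being parallel, $T$ vanishes either nowhere or everywhere.

\medskip

\emph{Suppose that $T$ vanishes nowhere.} The eigenspaces of $\Ric$ are those of $T$, so they form parallel distributions. Hence a plane spanned by vectors from two different eigenspaces has zero curvature. By Propositions~\ref{par} and~\ref{alg}(ii), a plane inside one eigenspace has curvature $\alpha>0$. A Ricci eigenvalue of multiplicity $m$ therefore equals $(m-1)\alpha$. All eigenvalues being nonnegative, the largest is at least $|\Ric|^2/R=(n-2)\alpha$. Its multiplicity is then at least $n-1$, and exactly $n-1$ because $E\ne0$.

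By de Rham's theorem $M=\RR\times N^{n-1}$, and at each point of $N$ all sectional curvatures equal $\alpha$. For $n\ge4$, Schur's lemma shows that $N$ is a round sphere.

For $n=3$, the surface $N$ is itself a shrinking soliton with $R>0$. That it is round goes back to Hamilton~\cite{ham2}; here is a short version of the argument of Chen--Lu--Tian~\cite{clt}. Apply~\eqref{first} on $N$. It shows that $\log R-f$ is constant and $f\ge0$, so $N$ is compact by Myers' theorem. Suppose that $R$ has minimum $a$ at $p$ and maximum $b>a$ at $q$. At these points $\nabla f=0$ and $f=R$, hence
$$
\log b-\log a=b-a .
$$
Since $\nabla^2f=\frac{1-R}2g$, turning $\nabla f$ by a right angle gives a Killing field. Its flow fixes $p$ and $q$, and rotates their tangent planes with angular speeds $|1-a|/2$ and $|1-b|/2$. An isometry is determined by its differential at a fixed point, so the two rotations have the same periods, and therefore $a+b=2$. The strict convexity of $1/x$ now gives $\log b-\log a>\frac{2(b-a)}{a+b}=b-a$, a contradiction. So $R$ is constant and $N$ is round.

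\medskip

\emph{Suppose that $T\equiv0$.} Then $g$ is Einstein, $\kappa$ is a positive constant and $M$ is compact. It remains to show that $W=0$, which is automatic for $n=3$. Let $n\ge4$. Since $t=0$, \eqref{pinch2} gives $|W|\le\sqrt3\,\kappa$.

Define $(Ah)_{ik}=W_{ijkl}h_{jl}$ on two--tensors. The operator $A$ is self--adjoint, has $\tr A^2=|W|^2$, annihilates $g$, and preserves both symmetric and skew tensors. For trace--free symmetric $h$, Proposition~\ref{alg}(i) gives $\langle Ah,h\rangle=\Rm(h,h)+\kappa|h|^2\le\kappa|h|^2$. For skew $h$, the first Bianchi identity gives $(Ah)_{ik}=\frac12W_{ikjl}h_{jl}$, so $|Ah|\le\frac12|W||h|\le\kappa|h|$. All eigenvalues of $A$ are thus at most $\kappa$, and
$$
W_{ijkl}W_{ipkq}W_{jplq}=\tr A^3\le\kappa|W|^2 .
$$
On an Einstein manifold one has the Bochner formula (see~\cite{hv} or~\cite[Section 3]{cat2})
$$
\tfrac12\Delta|W|^2=|\nabla W|^2+\tfrac2nR\,|W|^2-4W_{ijkl}W_{ipkq}W_{jplq}-W_{ijkl}W_{klpq}W_{pqij}\,.
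$$
Here $\frac2nR=2(n-1)\kappa\ge6\kappa$, and the last product is at most $|W|^3\le\sqrt3\,\kappa|W|^2$. Hence $\frac12\Delta|W|^2\ge(2-\sqrt3)\,\kappa|W|^2$, and integration over $M$ gives $W=0$. So $M$ is a round sphere, and Theorem~\ref{main} is proved. \qed

\end{document}
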